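\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Sharp regularity of the free boundary in optimal partial transport]{Sharp regularity of the free boundary in optimal partial transport for general cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity of the free boundary in optimal partial transport when the source density lies in $L^p(\R^n)$ and the target density is bounded from below on a $c$-convex domain. Under the Ma-Trudinger-Wang condition (A3), the free boundary is $C^1$ for $p\ge\frac{n+2}{4}$, and $C^{1,\alpha}_{loc}$ with $\alpha=\frac{4p-n-2}{n(4p-1)}$ for $p>\frac{n+2}{4}$. This improves both the range and the exponent of Chen and Indrei, and we show that neither can be improved further for any such cost. For uniformly $c$-convex targets the weak condition (A3w) suffices. We also identify, up to a borderline case, the curvature condition which replaces (A3w) for costs with uniformly $c$-convex sublevel sets. It holds automatically in the plane and for radial costs. Where it fails, smooth densities can produce corners.
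\end{abstract}

\maketitle

\section{Introduction}

Optimal partial transport asks for the cheapest way to move a prescribed amount of mass from one distribution to another. The data are two non-negative densities $f=f\chi_\Omega$ and $g=g\chi_\Lambda$ in $L^1(\R^n)$, $n\ge2$, a mass $0<m\le\min\{\|f\|_{L^1},\|g\|_{L^1}\}$, and a cost $c\ge0$. A \emph{plan} is a non-negative measure on $\R^n\times\R^n$ whose marginals are dominated by $f$ and $g$. Let $\gamma_m$ minimize
$$\gamma\mapsto\int c(x,y)\,d\gamma(x,y)$$
among plans of mass $m$, and let $f_m,g_m$ be its marginals. The interior $U_m$ of the support of $f_m$ is the \emph{active region}, and $\partial U_m\cap\Omega$ is the \emph{free boundary}.

Most of what is known concerns the quadratic cost and densities bounded away from zero and infinity. Caffarelli and McCann \cite{CM} proved that the free boundary is $C^{1,\alpha}_{loc}$, for some $\alpha>0$, if the domains are strictly convex and separated. Figalli \cite{Fi} and Indrei \cite{I} treated overlapping domains, and Chen and Liu \cite{CL} replaced strict convexity by convexity. For H\"older continuous densities on $C^2$ uniformly convex domains, Chen, Liu and Wang \cite{CLW} obtained $C^{2,\alpha}$ regularity. Non-convex polygonal targets are studied in \cite{CLL}. For recent boundary estimates in the complete transport problem with continuous densities, see \cite{CT,HW}.

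General costs were considered by Chen and Indrei \cite{CI}. They showed that the free boundary is locally a Lipschitz graph when $\Lambda$ is $c$-convex \cite[Theorem 1.1]{CI}. If moreover $c$ satisfies the condition (A3) of Ma, Trudinger and Wang \cite{MTW}, $g$ is bounded from below, and $f\in L^p$, they deduced $C^{1,\alpha}_{loc}$ regularity \cite[Corollary 1.2]{CI} for
\begin{equation}\label{old}
p>\frac{n+1}{2},\qquad \alpha=\frac{2p-n-1}{2p(2n-1)-n+1}.
\end{equation}
These numbers come from the estimates of Loeper \cite{Lo} and Liu \cite{Li} for transport potentials, where the exponent is optimal. To our knowledge they have not been improved for the free boundary.

We find the exact range of $p$ in which the Lipschitz graph must be $C^1$, and the exact exponent. Our costs belong to the class $\mathcal C$ of Definition \ref{class}, which contains the class $\mathcal F_0$ of \cite{CI}; they are defined on $X\times X$ for an open set $X\subset\R^n$. Throughout, $\Omega$ and $\Lambda$ are open sets with compact closures in $X$, and $f,g$ are positive almost everywhere on them. We write
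$$\Gamma_m:=(\partial U_m\cap\Omega)\setminus\ol\Lambda,$$
which is the whole free boundary when the domains are disjoint.

\begin{thm}[Sharp regularity]\label{main}
Let $c\in\mathcal C$ and assume one of the following:
\begin{enumerate}
\item[(a)] $c$ satisfies {\rm(A3)} and $\Lambda$ is $c$-convex with respect to $\Omega$;
\item[(b)] $c$ satisfies {\rm(A3w)} and $\Lambda$ is uniformly $c$-convex with respect to $\Omega$.
\end{enumerate}
Let $f\in L^p$ with $p\in[\frac{n+2}{4},\infty]$, and let $g$ be bounded away from zero on $\Lambda$. Then $\Gamma_m$ is locally a $C^1$ graph. If $p>\frac{n+2}{4}$, it is locally a $C^{1,\alpha}$ graph with
$$\alpha=\alpha(n,p):=\frac{4p-n-2}{n(4p-1)},\qquad \alpha(n,\infty):=\frac1n.$$
If $n=2$, the $C^1$ conclusion holds without the lower bound on $g$.
\end{thm}

The exponent exceeds the one in \eqref{old} for every $p$; for bounded $f$ it is $\frac1n$ instead of $\frac1{2n-1}$. In the plane the free boundary is $C^1$ for all positive integrable densities. Case (b) includes the quadratic cost with a uniformly convex target. The next result shows that the range and the exponent are optimal for each individual cost and each smooth target.

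\begin{thm}[Optimality]\label{sharp}
Let $c\in\mathcal C$ and $x_0\in X\setminus\ol\Lambda$. Suppose that $\Lambda$ has $C^2$ boundary and is uniformly $c$-convex with respect to $\{x_0\}$. Let $g$ be bounded away from zero and infinity on $\Lambda$, and let $m=\|g\|_{L^1}$. Fix either
\begin{enumerate}
\item[(i)] $p\in[\frac{n+2}{4},\infty]$ and $\alpha'\in(\alpha(n,p),1]$, or
\item[(ii)] $p\in[1,\frac{n+2}{4})$.
\end{enumerate}
On every sufficiently small ball $\Omega$ centered at $x_0$ there is $f\in L^p(\Omega)$, bounded away from zero and with $\|f\|_{L^1}>m$, such that $x_0\in\Gamma_m$ and the following holds. In case {\rm(i)}, $\Gamma_m$ is not $C^{1,\alpha'}$ near $x_0$. In case {\rm(ii)}, $\Gamma_m$ has no tangent plane at $x_0$.
\end{thm}

Since the Lipschitz theorem of \cite{CI} needs no curvature assumption on the cost, one may ask whether Theorem \ref{main} does. In \S5 we consider \emph{admissible} triples $(c,\Omega,\Lambda)$, for which the target and the sublevel sets of the cost are uniformly $c$-convex (Definition \ref{adm}). The relevant quantity $\Sg_\Lambda$, defined in \eqref{tensor}, is the Ma-Trudinger-Wang tensor plus a positive term formed from the curvatures of these sets.

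\begin{thm}[Costs without (A3w)]\label{beyond}
Let $(c,\Omega,\Lambda)$ be admissible.
\begin{enumerate}
\item[(i)] If $\Sg_\Lambda>0$ wherever it is defined, then Theorem \ref{main} holds without assumption {\rm(a)} or {\rm(b)}.
\item[(ii)] If $\Sg_\Lambda$ takes a negative value at some $(x_0,y_0)\in\Omega\times\partial\Lambda$, then $\Gamma_m$ fails to be $C^1$ for $f=\chi_\Omega$, some positive $g\in C^\infty(\ol\Lambda)$, and $m=\|g\|_{L^1}$.
\end{enumerate}
\end{thm}

\begin{cor}[Planar and radial costs]\label{cor}
The conclusions of Theorem \ref{main} hold for every admissible triple if $n=2$. They also hold for every admissible triple with $c(x,y)=c_0(x-y)$, where $c_0\in C^4(\R^n)$ is radial and $D^2c_0>0$.
\end{cor}

Alternative (ii) occurs in every dimension $n\ge3$, for costs arbitrarily close in $C^3$ to the quadratic one (Example \ref{ex}). We do not settle the borderline case $\Sg_\Lambda\ge0$, nor the case in which $\Sg_\Lambda$ is negative only at points $x\notin\Omega$.

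The proof of Theorem \ref{main} compares the mass of a set in the target with the mass of its preimage, following Loeper \cite{Lo} and the anisotropic refinement of Liu \cite{Li}. Their sets are built around the segment joining two slopes of the potential. At the free boundary the zero function is a third supporting function. Moving the slope toward zero turns the segment into a triangle inside the target. It also produces the quadratic separation which in \cite{Lo,Li} comes from (A3), and this is why that condition can be weakened.

In \S2 we collect definitions and preliminary lemmas. Theorem \ref{main} is proved in \S3 and Theorem \ref{sharp} in \S4. Costs without (A3w) are treated in \S5.

\section{Preliminaries}

The letters $C$ and $\kappa$ denote positive constants which may change from line to line. They depend on the data and on the compact sets in which the points under consideration vary.

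\begin{dfn}\label{class}
The class $\mathcal C$ consists of the costs $c\in C^4(X\times X)$ which are non-negative, vanish exactly on the diagonal, and satisfy:
\begin{enumerate}
\item[(A1)] the maps $y\mapsto-c_x(x,y)$ and $x\mapsto-c_y(x,y)$ are injective on $X$ and have convex images;
\item[(A2)] $\det c_{xy}\ne0$.
\end{enumerate}
For fixed $y$ we use $q=-c_y(x,y)$ as a coordinate for $x$, and write $\partial_e$ for the derivative with respect to $q$ in the direction $e$. The Ma-Trudinger-Wang tensor is
$$\Sg(e,\tau):=-\partial_e^2\big[c_{yy}(x,y)(\tau,\tau)\big].$$
Condition (A3w) means that $\Sg(e,\tau)\ge0$ for all non-zero $e\perp\tau$, and (A3) means that this inequality is strict.
\end{dfn}

The tensor is symmetric in the roles of $x$ and $y$ \cite{KM}, so these are the usual conditions. For $c\in\mathcal C$ we have $c_x(x,x)=0$, and hence $c_x(x,y)\ne0$ for $y\neq x$. Moreover $c_{xx}(x,x)=-c_{xy}(x,x)$ is non-negative and invertible. Therefore, on compact sets,
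\begin{equation}\label{diag}
c(x,y)\ge\kappa|x-y|^2.
\end{equation}

\begin{dfn}\label{convex}
Put $P_x:=-c_x(x,\Lambda)$. The set $\Lambda$ is \emph{$c$-convex} with respect to $V\subset X$ if $P_x$ is convex for all $x\in V$. It is \emph{uniformly $c$-convex} with respect to $V$ if in addition, for each compact $K\subset V$, there is $\kappa>0$ such that
$$B_{\kappa|\xi_0-\xi_1|^2}\big(\tfrac12(\xi_0+\xi_1)\big)\subset P_x\qquad\text{for all }x\in K,\ \xi_0,\xi_1\in\ol{P_x}.$$
When $\partial\Lambda\in C^2$, the last condition says that each $\partial P_x$ has positive principal curvatures.
\end{dfn}

Given a base point $x_0$, we write $P=P_{x_0}$, let $Y$ be the inverse of $y\mapsto-c_x(x_0,y)$, and set
$$L_\xi(x):=c(x_0,Y(\xi))-c(x,Y(\xi)).$$
Since $L_\xi(x_0)=0$ and $D_xL_\xi(x_0)=\xi$,
\begin{equation}\label{basic}
\big|D_\xi^j\big(L_\xi(x)-\xi\cdot(x-x_0)\big)\big|\le C|x-x_0|^2,\qquad j=0,1,2.
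\end{equation}
Let $\xi(s)$ be a $C^2$ curve, and put $y=Y(\xi(s))$, $F(s)=L_{\xi(s)}(x)$, $q=-c_y(x,y)$ and $q_0=-c_y(x_0,y)$. Then
\begin{equation}\label{der}
F'=(q-q_0)\cdot\dot y,\qquad F''=\big(c_{yy}(x_0,y)-c_{yy}(x,y)\big)(\dot y,\dot y)+(q-q_0)\cdot\ddot y.
\end{equation}
As functions of $x$, the quantities $F,F',F''$ vanish at $x_0$ and have gradients $\xi,\dot\xi,\ddot\xi$ there. By \eqref{der}, $z=D_\xi L_\xi(x)$ is an invertible linear function of $q-q_0$. Thus $x\mapsto z$ is bi-Lipschitz on compact sets.

The following form of duality is essentially contained in \cite[\S2]{CM}.

\begin{lem}\label{dual}
{\rm(i)} For every $k\in C(\ol\Omega\times\ol\Lambda)$ there are a plan $\gamma$ and continuous functions $u,v\ge0$ with the following properties: $u(x)+v(y)\ge k(x,y)$, with equality on $\spt\gamma$; $u=0$ a.e. where the first marginal of $\gamma$ is less than $f$; and $v=0$ a.e. where the second is less than $g$.

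{\rm(ii)} For some $\lambda\in\R$, such functions exist with $k=\lambda-c$ and $\gamma=\gamma_m$.
\end{lem}

\begin{proof}
Adjoin an isolated point $*$ to each of $\ol\Omega$ and $\ol\Lambda$. For (i), give these points the masses $\|g\|_{L^1}+1$ and $\|f\|_{L^1}+1$. Use the cost equal to $-k$ on $\ol\Omega\times\ol\Lambda$ and to $0$ elsewhere, and let $\gamma$ be the restriction of an optimal coupling to $\ol\Omega\times\ol\Lambda$.

For (ii), use the masses $\|g\|_{L^1}-m$ and $\|f\|_{L^1}-m$, and the cost equal to $c$ on $\ol\Omega\times\ol\Lambda$, to $1$ at $(*,*)$, and to $0$ elsewhere. The minimal partial cost is non-decreasing in $m$. Hence the coupling which extends $\gamma_m$ by matching all unused mass with $*$ is optimal.

In both cases Kantorovich duality \cite[Theorem 5.10]{Vi} gives continuous $\varphi,\psi$ such that $\varphi(x)+\psi(y)$ is at most the cost, with equality on the support of the coupling. Take $u=-\varphi-\psi(*)$, $v=-\psi-\varphi(*)$ and $\lambda=-\varphi(*)-\psi(*)$. In case (i) the coupling charges $(*,*)$, so $\lambda=0$.
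\end{proof}

With $\lambda,u,v$ as in (ii), define the potential
\begin{equation}\label{w}
w(x):=\max_{y\in\ol\Lambda}\big(\lambda-v(y)-c(x,y)\big).
\end{equation}
Then $w\le u$ on $\ol\Omega$. If $(x,y)\in\spt\gamma_m$, then $y$ is a maximizer and $w(x)=u(x)\ge0$. Consequently $g_m=g$ a.e. on $\{v>0\}$, and
\begin{equation}\label{sat}
f_m=f\ \text{ a.e. on }\{w>0\},\qquad f_m=0\ \text{ a.e. on }\{w<0\}.
\end{equation}
We recall the Lipschitz theorem of \cite{CI} in this notation.

\begin{lem}\label{lip}
Let $\Lambda$ be $c$-convex with respect to $\Omega$. Let $w$ be any function of the form \eqref{w}, with $v$ continuous, which satisfies \eqref{sat}. Then $\Gamma_m$ is the zero set of $w$ in $\Omega\setminus\ol\Lambda$, and it is locally a Lipschitz graph. If it has a tangent plane at $x$, its unit normal pointing into $U_m$ is
$$\mathbf n(x,y):=-c_x(x,y)/|c_x(x,y)|$$
for every maximizer $y$ in \eqref{w}.
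\end{lem}

\begin{proof}
If $x_0\in\Omega\setminus\ol\Lambda$, the compact convex set $\ol{P_{x_0}}$ misses the origin. So there is a vector $e$ with $-c_x(x,y)\cdot e\ge1$ for $x$ near $x_0$ and all $y\in\ol\Lambda$. Near $x_0$, the Lipschitz function $w$ increases along $e$ at rate at least $1$. Its zero set is therefore a Lipschitz graph separating $\{w>0\}$ from $\{w<0\}$. It equals $\Gamma_m$ by \eqref{sat} and the positivity of $f$. Finally, if $w(x)=0$ with maximizer $y$, then $\{c(\cdot,y)<c(x,y)\}\subset\{w>0\}$, which identifies the normal.
\end{proof}

\begin{rem}
The positivity of $f$ is used only to prevent the edge of $\spt f$ from being counted as free boundary. For arbitrary $f\ge0$, our regularity proofs apply unchanged to the zero set of $w$ in $\Omega\setminus\ol\Lambda$.
\end{rem}

The next lemma is the differential inequality behind Kim and McCann's proof \cite{KM} of Loeper's maximum principle.

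\begin{lem}\label{mtw}
Assume {\rm(A3w)}, let $x_0$, $x$ and $Y(\xi)$ vary in a compact subset of $X$, and put $z=D_\xi L_\xi(x)$. Then
$$D^2_\xi L_\xi(x)(\eta,\eta)\ge-C|z||\eta||z\cdot\eta|.$$
Under {\rm(A3)} one may add $\kappa|z|^2|\eta|^2$ to the right side.
\end{lem}

\begin{proof}
Let $\tau=DY(\xi)\eta$ and $e=q-q_0$, so that $e\cdot\tau=z\cdot\eta$. By \eqref{der}, the left side is a function of $q$ which vanishes at $q_0$ together with its gradient, and whose second derivative along $e$ is $\Sg(e,\tau)$. Splitting $e$ into components parallel and orthogonal to $\tau$ gives $\Sg(e,\tau)\ge-C|e||\tau||e\cdot\tau|$, with the additional term $\kappa|e|^2|\tau|^2$ under (A3). Integrate twice along $[q_0,q]$, as (A1) allows.
\end{proof}

Trudinger and Wang \cite{TW} observed that (A3) turns $c$-convexity into uniform $c$-convexity. We include a proof which requires no smoothness of $\partial\Lambda$.

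\begin{lem}\label{auto}
In Theorem \ref{main}, assumption {\rm(a)} implies assumption {\rm(b)}.
\end{lem}

\begin{proof}
Let $x_0$ lie in a compact set $K\subset\Omega$. Let $\bar\xi\in\partial P$, $\bar y=Y(\bar\xi)$, and let $N$ be a unit vector with $N\cdot(\xi-\bar\xi)\ge0$ on $P$. Define $x_t$ by $D_\xi L_{\bar\xi}(x_t)=-tN$ for $0\le t\le\delta$, where $\delta=\delta(K)$ is so small that $x_t\in\Omega$. For $\xi=\bar\xi+\eta\in P$ and $y=Y(\xi)$,
$$\frac{d}{dt}(L_\xi-L_{\bar\xi})(x_t)=\dot x_t\cdot\big(c_x(x_t,\bar y)-c_x(x_t,y)\big)=-N\cdot\eta+O(|\eta|^2)\le C|y-\bar y|^2.$$
This is an affine function of the point $-c_x(x_t,y)$ of the convex set $P_{x_t}$, and it vanishes at $y=\bar y$. The quadratic upper bound therefore forces it to be non-positive. Integrating in $t$ and applying Lemma \ref{mtw}, we get
$$0\ge(L_\xi-L_{\bar\xi})(x_\delta)\ge-\delta N\cdot\eta+\kappa\delta^2|\eta|^2-C\delta^2|\eta|\,N\cdot\eta-C|\eta|^3.$$
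Thus $N\cdot(\xi-\bar\xi)\ge\kappa|\xi-\bar\xi|^2$ for $\xi\in\ol P$ in a fixed neighborhood of $\bar\xi$. By convexity this holds on all of $\ol P$, with a smaller $\kappa$. Averaging over $\xi=\xi_0,\xi_1$ shows that their midpoint has distance at least $\frac\kappa4|\xi_0-\xi_1|^2$ from every supporting hyperplane of $P$.
\end{proof}

\section{Regularity theory}

The curvature of the cost enters only through the following property. Put $Z:=\ol\Omega\cup\ol\Lambda$.

\begin{dfn}
Property (S) holds if, for each compact $K\subset\Omega\setminus\ol\Lambda$, there are $C,\kappa>0$ such that the following is true. For all $x_0\in K$ and $\xi_0,\xi_1\in\ol P$, with
$$\theta:=|\xi_0-\xi_1|,\qquad\Phi:=\max\{0,L_{\xi_0},L_{\xi_1}\},$$
there is $\xi_*\in\ol P$ satisfying $|\xi_*-\xi_0|\le C\theta$ and
\begin{equation}\label{S}
L_{\xi_*}(x)\le\Phi(x)-\kappa\theta^2|x-x_0|^2\qquad\text{for all }x\in Z.
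\end{equation}
\end{dfn}

We write $\xi_s=(1-s)\xi_0+s\xi_1$ for $0\le s\le1$.

\begin{lem}\label{SunderMTW}
Assumption {\rm(b)} of Theorem \ref{main} implies {\rm(S)}.
\end{lem}

\begin{proof}
By Lemma \ref{mtw}, the restriction $F$ of $\xi\mapsto L_\xi(x)$ to either of the segments $[\xi_0,\xi_1]$ and $[0,\xi_{1/2}]$ satisfies $F''\ge-C|F'|$. On the first segment the maximum principle gives $L_{\xi_{1/2}}\le\Phi$. On the second, $F(t)=L_{t\xi_{1/2}}(x)$ has $F(0)=-c(x,x_0)$, because $Y(0)=x_0$. Compare $F$ with the non-decreasing solution of $\Psi''=-C\Psi'$, $\Psi(0)=F(0)$, $\Psi(1)=\Phi(x)$. This yields
$$F(t)\le\Phi(x)-\frac{e^{-Ct}-e^{-C}}{1-e^{-C}}\big(\Phi(x)+c(x,x_0)\big)\le\Phi(x)-\kappa(1-t)|x-x_0|^2,$$
where we used $\Phi\ge0$ and \eqref{diag}. Take $\xi_*=(1-\delta\theta^2)\xi_{1/2}$. For a small fixed $\delta>0$ this point lies in $\ol P$ by uniform convexity.
\end{proof}

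\begin{prop}[Mass comparison]\label{key}
Let $\Lambda$ be uniformly $c$-convex with respect to $\Omega$, assume {\rm(S)}, and let $K\subset\Omega\setminus\ol\Lambda$ be compact. Let $x_0,x_1\in K$ be zeros of $w$, with maximizers $y_0,y_1$ in \eqref{w}, and let $r>0$ satisfy $|x_0-x_1|\le r$. Put
$$\xi_i=-c_x(x_0,y_i),\qquad\theta=|\xi_0-\xi_1|,\qquad\omega=|\xi_0\wedge\xi_1|.$$
Then either $\omega\le Cr$, or there are Borel sets $A\subset\Lambda$ and $\Sigma\subset\ol\Omega$ such that
\begin{equation}\label{mass}
\int_Ag\le\int_\Sigma f,\qquad|A|\ge\kappa\,\theta^n\omega\,(r\theta)^{\frac{n-2}2},\qquad|\Sigma|\le C\,\frac{(r\theta)^{\frac{n+2}2}}{\theta^n\omega}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a lower bound for $w$.} We have $w\ge c(x_i,y_i)-c(\cdot,y_i)$ and $c(x_i,y_i)=\lambda-v(y_i)\le\lambda$. Since $w$ vanishes at $x_0$ and $x_1$, the numbers $c(x_0,y_1)-c(x_1,y_1)$ and $c(x_1,y_0)-c(x_0,y_0)$ are non-negative. Their sum is $(L_{\xi_1}-L_{\xi_0})(x_1)$, which by \eqref{basic} is at most $h:=C_0r\theta$ for a suitable constant $C_0$. Hence
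\begin{equation}\label{low}
w^+\ge\Phi-h,\qquad c(x_0,y_i)\le\lambda+h\quad(i=0,1).
\end{equation}
Note that $\omega\le C\theta$. We may therefore assume that $\omega>0$ and $h\le\kappa_0\theta^2$ with $\kappa_0$ a small constant, since otherwise $\omega\le Cr$.

\emph{Step 2: the set $A$.} Take $\xi_*$ from (S). For $x\in Z$ put $z=D_\xi L_{\xi_*}(x)$ and $E=\Phi-L_{\xi_*}$. By \eqref{S} and \eqref{basic},
\begin{equation}\label{taylor}
E\ge\kappa\theta^2|z|^2,\qquad L_\xi-L_{\xi_*}=(\xi-\xi_*)\cdot z+O(|\xi-\xi_*|^2|z|^2)\quad(\xi\in\ol P).
\end{equation}
Let $\xi_2=(1-\delta\theta^2)\xi_{1/2}$, with $\delta>0$ fixed and so small that $\xi_2\in P$. The triangle with vertices $\xi_0,\xi_1,\xi_2$ has area $\frac12\delta\theta^2\omega$. By \eqref{basic},
$$L_{\xi_2}\le\tfrac12(1-\delta\theta^2)(L_{\xi_0}+L_{\xi_1})+C\theta^2|z|^2\le\Phi+C\theta^2|z|^2.$$
Together with \eqref{taylor}, this gives
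\begin{equation}\label{vert}
(\xi_i-\xi_*)\cdot z\le CE,\qquad i=0,1,2.
\end{equation}
Define
$$D:=\Big\{\sum_{i=0}^2t_i\xi_i+\zeta:\ t_i\ge\tfrac14,\ \sum t_i=1,\ |\zeta|\le\theta\sqrt h\Big\}.$$
Each of these points $\sum t_i\xi_i$ is the midpoint of $\xi_{1/2}$ and a point of $\ol P$. Uniform convexity thus gives $D\subset P$ if $\kappa_0$ is small. For $\xi=(1-\eps)\xi_*+\eps(\sum t_i\xi_i+\zeta)$, the estimates \eqref{taylor} and \eqref{vert} imply
\begin{equation}\label{up}
L_\xi-L_{\xi_*}\le\eps\sum t_i(\xi_i-\xi_*)\cdot z+\eps h+C\eps E\le h+\tfrac12E\qquad\text{on }Z,
\end{equation}
once $\eps>0$ is fixed small enough. Let $A:=Y((1-\eps)\xi_*+\eps D)\subset\Lambda$. Then $|A|\ge\kappa\theta^2\omega(\theta\sqrt h)^{n-2}$.

\emph{Step 3: all the mass in $A$ is used.} Let $y=Y(\xi)\in A$, and evaluate \eqref{up} at $x=y$. We have $\Phi\le\lambda+h$ by \eqref{low} and $c\geq0$. Also $E(y)\ge\kappa\theta^2$, because $K\cap\ol\Lambda=\emptyset$. Therefore, for small $\kappa_0$,
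$$c(x_0,y)=L_\xi(y)\le\Phi(y)-\tfrac12E(y)+h\le\lambda+2h-\kappa\theta^2<\lambda.$$
Since $w(x_0)=0$, we get $v(y)\ge\lambda-c(x_0,y)>0$. So $g_m=g$ a.e. on $A$.

\emph{Step 4: the preimage of $A$.} Let $\Sigma$ be the compact set of points $x$ such that $(x,y)\in\spt\gamma_m$ for some $y=Y(\xi)\in A$. By Step 3, $\int_Ag\le\int_\Sigma f$. For such a pair,
$$\Phi(x)-h\le w^+(x)=\lambda-v(y)-c(x,y)\le L_\xi(x).$$
Thus $E-h\le L_\xi-L_{\xi_*}$ at $x$. Now \eqref{up} gives first $E\le4h$, and then $\sum t_i(\xi_i-\xi_*)\cdot z\ge-Ch$. By \eqref{vert} each term of this sum is at most $Ch$. As $t_i\ge\frac14$, we obtain $|(\xi_i-\xi_*)\cdot z|\le Ch$ for all $i$. Hence
$$|(\xi_1-\xi_0)\cdot z|\le Ch,\qquad|(\xi_2-\xi_0)\cdot z|\le Ch,\qquad|z|\le C\sqrt h/\theta.$$
The first two inequalities confine the projection of $z$ onto the plane of the triangle to a parallelogram of area $Ch^2/(\theta^2\omega)$. It follows that $|\Sigma|\le Ch^2(\theta^2\omega)^{-1}(\sqrt h/\theta)^{n-2}$.
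\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemmas \ref{auto} and \ref{SunderMTW}, Proposition \ref{key} applies; this is the only use of (a) or (b). The segment $[\xi_0,\xi_1]$ stays away from the origin, so
\begin{equation}\label{normals}
|\mathbf n(x_0,y_0)-\mathbf n(x_1,y_1)|\le C(\omega+r).
\end{equation}
Unless $\omega\le Cr$, H\"older's inequality and \eqref{mass} give
\begin{equation}\label{final}
(\theta^n\omega)^{2-\frac1p}\le C\|f\|_{L^p(\Sigma)}\,(r\theta)^{2-\frac{n+2}{2p}}.
\end{equation}

Suppose that $p>\frac{n+2}4$. After moving all powers of $\theta$ to the left, its exponent is $2n-2-\frac{n-2}{2p}>0$. Since $\theta\ge\kappa\omega$, we obtain
$$\omega^{2n-\frac n{2p}}\le Cr^{2-\frac{n+2}{2p}},\qquad\text{that is,}\qquad\omega\le Cr^{\alpha(n,p)}.$$

Suppose that $p=\frac{n+2}4$. If $\omega$ stayed bounded away from zero along a sequence with $r\to0$, then so would $\theta$, and $|\Sigma|\to0$ by \eqref{mass}. The right side of \eqref{final} would tend to zero, a contradiction. Hence $\omega\to0$ uniformly as $r\to0$. If $n=2$, then $|A|$ stays bounded away from zero along such a sequence. So does $\int_Ag$, because $g>0$ a.e. in $\Lambda$. This contradicts \eqref{mass} without any lower bound on $g$.

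By \eqref{normals}, $\mathbf n(x,y)$ does not depend on the maximizer $y$. It defines a continuous field on $\Gamma_m$, which is $C^{\alpha(n,p)}_{loc}$ if $p>\frac{n+2}4$. By Lemma \ref{lip}, the gradient of the Lipschitz function describing $\Gamma_m$ agrees a.e. with a function of this regularity. The theorem follows.
\end{proof}

\section{Optimality of the range and the exponent}

We work under the assumptions of Theorem \ref{sharp} and trap the potential between two barriers. The barriers are anisotropically homogeneous, as are Wang's examples for the Monge-Amp\`ere equation \cite{Wa}. They need not be $c$-convex, because only their contact points are used.

Let $\bar\xi$ be the point of $\ol P$ nearest to the origin, and rotate so that $\bar\xi=|\bar\xi|e_n$. As in \cite{Li,FKM}, we use the coordinates $\eta=\xi-\bar\xi$ and $z=D_\xi L_{\bar\xi}(x)$. We write $z=(z',z_n)=(z_1,z'',z_n)$, and similarly for $\eta$. For $x$ near $x_0$,
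$$L_\xi(x)=\ell(z)+B(z,\eta),\qquad\ell:=L_{\bar\xi}=|\bar\xi|z_n+O(|z|^2).$$
The function $B-z\cdot\eta$ vanishes to second order both at $z=0$ and at $\eta=0$. Therefore
\begin{equation}\label{B}
|D_z^iD_\eta^j(B-z\cdot\eta)|\le C|z|^{2-i}|\eta|^{2-j},\qquad0\le i,j\le2.
\end{equation}
On $\ol P$ we have $\eta_n\ge\kappa|\eta|^2$. Near $\bar\xi$, the set $P$ is given by $\eta_n>\phi(\eta')$, where $\phi\in C^2(\R^{n-1})$, $\phi(0)=0$ and $D\phi(0)=0$.

For weights $a\in(0,1]^n$ put $|a|=\sum a_i$ and $\rho_a(z)=(\sum|z_i|^{4/a_i})^{1/4}$. This function is homogeneous of degree one under the dilations $z_i\mapsto t^{a_i}z_i$. Consequently
\begin{equation}\label{rho}
|z_i|\le\rho_a^{a_i},\qquad|\partial_i\rho_a|\le C\rho_a^{1-a_i},\qquad|\partial_{ii}\rho_a|\le C\rho_a^{1-2a_i},\qquad|\{\rho_a<t\}|=Ct^{|a|}.
\end{equation}
The same derivative bounds hold for any function with this homogeneity which is $C^2$ off the origin. Note also that $\partial_n\rho_a=0$ on $\{z_n=0\}\setminus\{0\}$.

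For $p<\infty$ let
$$\sigma_p:=\frac{4p-n-2}{2(n+1)(2p-1)}<\frac1{n+1},\qquad\text{so that}\qquad\frac{\sigma_p}{1-\sigma_p}=\frac{4p-n-2}{n(4p-1)}.$$
In case (i), choose $\sigma\in(\sigma_p,\frac1{n+1}]$ with $\frac\sigma{1-\sigma}<\alpha'$ if $p<\infty$, and $\sigma=\frac1{n+1}$ if $p=\infty$. In case (ii) we have $n\ge3$ and $\sigma_p<0$, and we choose $\sigma=0$. Set
$$a=\big(1-\sigma,\tfrac12-\sigma,\dots,\tfrac12-\sigma,1-2\sigma\big),\qquad a^*=\big(\sigma,\tfrac12+\sigma,\dots,\tfrac12+\sigma,2\sigma\big).$$
Then $a_i+a_i^*=1$ and $|a|=\frac{n+2}2-(n+1)\sigma$.

\begin{lem}[Upper barrier]\label{upper}
There is a constant $A_0$ such that every neighborhood of $x_0$ contains a compact set $Q$ carrying a continuous function $\varphi\ge0$ with the following properties. The function $v_0(\xi):=\max_Q(L_\xi-\varphi)$ on $\ol P$ satisfies
$$0\le v_0\le A_0\rho_{a^*}(\eta)\ \text{ if }\sigma>0,\qquad0\le v_0\le A_0|\eta''|^2\ \text{ if }\sigma=0.$$
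If $S(\xi)$ is a Borel choice of maximizer, the image under $S$ of Lebesgue measure on $P$ has a density in $L^p$.
\end{lem}

\begin{proof}
Use the coordinates $\hat z=(z',\ell(z))$ and write $\rho=\rho_a(\hat z)$. For small $\delta$ and large $M$, let
$$Q=\{|\hat z_i|\le\delta\text{ for all }i,\ \hat z_n\ge0\},\qquad\varphi=\ell+M\rho.$$
Then $v_0=\max_Q(B-M\rho)\ge0$. On $Q$ we have $|z|^2+|z_n|\le C\rho^{1-2\sigma}$. If $\sigma>0$, put $t=\rho_{a^*}(\eta)$. Then $|\eta|^2\le Ct^{2\sigma}$, and \eqref{B} gives
$$|B|\le C\sum\rho^{a_i}t^{1-a_i}\le A_0(\rho+t).$$
If $\sigma=0$, we get $|B|\le A_0(\rho+|\eta''|^2)$ in the same way. Here $A_0$ does not depend on $\delta$. The upper bounds for $v_0$ follow once $M\ge A_0$.

We claim that $S(\xi)$ is an interior point of $Q$ for a.e. $\xi\in P$. The faces $|\hat z_i|=\delta$ are excluded by taking $M$ large. For small $\delta$,
$$\partial_{z_n}B\ge\eta_n-C\delta|\eta|^2>0,$$
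and $\partial_{\hat z_n}$ is a positive multiple of $\partial_{z_n}$. This excludes the points of the face $\hat z_n=0$ at which $\partial_n\rho=0$. These are all its points, except the origin when $\sigma=0$. In that case the origin can be a maximizer only on the null set $\{\eta''=0\}$. This proves the claim.

At an interior maximizer, $D_{\hat z}B=MD\rho$ and $MD^2\rho-D^2_{\hat z}B\ge0$. By (A1) and (A2), the first relation determines $\xi$ as a $C^1$ function $T(\hat z)$. Together with \eqref{B} and \eqref{rho} it gives, in turn,
$$|\eta|\le C\rho^\sigma,\qquad|\eta_n|\le C\rho^{2\sigma},\qquad|D^2_{\hat z}B|\le C(|\eta_n|+|\eta|^2)\le C\rho^{2\sigma}.$$
Since $2\sigma\ge1-2a_i$ for every $i$, Hadamard's inequality for non-negative matrices yields
$$|\det DT|\le C\det(MD^2\rho-D^2_{\hat z}B)\le C\rho^{\,n-2|a|}=C\rho^{-2+2(n+1)\sigma}$$
at these points. By the area formula, the right side bounds the density of the image measure. It is bounded if $\sigma=\frac1{n+1}$. For $p<\infty$ it lies in $L^p$ provided that $p(2-2(n+1)\sigma)<|a|$, which is the condition $\sigma>\sigma_p$.
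\end{proof}

\begin{lem}[Lower barrier]\label{lower}
Let $b=(\frac12,\dots,\frac12)$, or let $b=a^*$ with $\sigma>0$. Given $A_1>0$, there are a continuous function $\psi$ on $\ol P$ with $A_1\rho_b(\eta)\le\psi\le C\rho_b(\eta)$ and a neighborhood $\mathcal N$ of $x_0$ with the following property. Put
$$\underline w(x):=\max_{\xi\in\ol P}\big(L_\xi(x)-\psi(\xi)\big).$$
For every relatively open $D\subset\ol P$, the set of $x\in\mathcal N$ at which $\underline w(x)>0$ and some maximizer lies in $D$ has measure at most $C|D|$.
\end{lem}

\begin{proof}
In both cases $0<b_i<1$, $b_n\le2b_i\le1+b_n$ and $|b|\le\frac n2$. Use the coordinates $\hat\eta=(\eta',\eta_n-\phi(\eta'))$, and put $t=\rho_b(\hat\eta)$ and $s=t^{1-b_n}$. As $b_n\le2b_i$, the quantities $t$ and $\rho_b(\eta)$ are comparable on $\ol P$. Fix $A_2\ge1$ with $A_2t\ge A_1\rho_b(\eta)$, and set
$$\psi:=A_2\,t\,\big(2-\sin(M\hat\eta_n/t^{b_n})\big),\qquad\psi(\bar\xi):=0.$$
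A maximizer satisfies $\psi\le B\le C|z|$. It therefore tends to $\bar\xi$ as $x\to x_0$, uniformly in $M$, and we may assume $t\le1$. Since $\psi=o(|\eta|)$, the point $\bar\xi$ can be a maximizer only on the null set $\{z'=0\}$. Taking derivatives with respect to $\hat\eta$, we have by \eqref{B}
\begin{equation}\label{Bhat}
D'B=z'+z_nD\phi+O(|z|^2),\qquad\partial_nB=z_n+O(|z|^2),\qquad|D^2B|\le C(|z_n|+|z|^2).
\end{equation}

Consider a maximizer on $\partial P\setminus\{\bar\xi\}$. In this paragraph the constants do not depend on $M$. We have $D'B=D'\psi$ and $\partial_nB\le\partial_n\psi=-A_2Ms$. Also $|D'\psi|^2\le Cs$, because $2b_i\le1+b_n$. Hence
$$|z|^2\le C(s+z_n^2),\qquad z_n\le-Ms+C(s+z_n^2).$$
For large $M$ and small $z$ it follows that $z_n<0$ and $s\le4|z_n|/M$. Moreover $|D'\psi\cdot\eta'|\le Ct\le Cs$. Using \eqref{Bhat} to replace $z'$ in $z'\cdot\eta'$, we find
$$\underline w(x)\le\ell+B\le\big(-|\bar\xi|+C/M+C|z_n|+C|\eta'|^2\big)|z_n|.$$
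This is negative if $M$ is fixed large and $\mathcal N$ is small.

Thus the maximizers are interior for a.e. $x\in\mathcal N$ with $\underline w(x)>0$. There $DB=D\psi$ and $D^2\psi-D^2B\ge0$. The first relation determines $x$ as a $C^1$ function of $\hat\eta$, and it gives $|z|^2+|z_n|\le Cs$. So $|D^2B|\le Cs\le Ct^{1-2b_i}$ for every $i$. By Hadamard's inequality, the Jacobian of this function is at most $Ct^{n-2|b|}\le C$ at the maximizers. The area formula completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We identify $y\in\ol\Lambda$ with $\xi\in\ol P$. In case (i), apply Lemma \ref{lower} with $b=a^*$ and $A_1=A_0$. In case (ii), apply it twice with $b=(\frac12,\dots,\frac12)$ and $A_1$ large: at $\bar\xi$, and at $\tilde\xi=\bar\xi+(s,0,\phi(s,0))$ for a fixed small $s>0$. The second application is legitimate because a linear change of coordinates makes $\tilde\xi$ the point of $\ol P$ nearest to the origin.

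Let $\Omega$ be a small ball around $x_0$, contained in the resulting neighborhoods and disjoint from $\ol\Lambda$, with respect to which $\Lambda$ is uniformly $c$-convex. Apply Lemma \ref{upper} in $\Omega$. Each of the chosen functions $\psi$ satisfies $v_0\le\psi$. In case (ii) this holds because $\eta''=0$ at both $\bar\xi$ and $\tilde\xi$.

Apply Lemma \ref{dual}(i) to the densities $\eps\chi_\Omega$ and $g$, with $k=L_\xi(x)-v_0(\xi)$. We obtain a plan $\gamma_1$ with marginals $f_1,g_1$, and functions $u_1,v_1\ge0$. Put $\bar v=v_0+v_1$. We claim that, for small $\eps$,
\begin{equation}\label{trap}
0\le\bar v\le\psi.
\end{equation}
Let $D=\{\bar v>\psi\}$. On $D$ we have $v_1>0$, so $g_1=g$ a.e. there. If $(x,\xi)\in\spt\gamma_1$ and $\xi\in D$, then
$$\underline w(x)\ge L_\xi(x)-\psi(\xi)>u_1(x)\ge0.$$
Any maximizer $\xi'$ for $\underline w(x)$ then satisfies $\psi(\xi')<L_{\xi'}(x)-u_1(x)\le\bar v(\xi')$, so $\xi'\in D$. Lemma \ref{lower} gives $\kappa|D|\le\gamma_1(\ol\Omega\times D)\le C\eps|D|$. For small $\eps$ the relatively open set $D$ is null, and hence empty. This proves \eqref{trap}.

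Now define
$$f=\eps\chi_\Omega+S_\#(g-g_1),\qquad\gamma=\gamma_1+(S\times Id)_\#(g-g_1),\qquad w=\max_{\xi\in\ol P}\big(L_\xi-\bar v(\xi)\big).$$
By Lemma \ref{upper}, $f\in L^p$. The measure $\gamma$ is a plan of mass $m$ for $f$ and $g$. We have $w\le u_1$ on $\ol\Omega$ and $w\le\varphi$ on $Q$, while $\bar v=v_0$ a.e. on $\{g_1<g\}$. It follows that $L_\xi(x)-\bar v(\xi)=w(x)\ge0$ for $\gamma$-a.e. $(x,\xi)$. The unused source mass $\eps\chi_\Omega-f_1$ lies in $\{u_1=0\}\subset\{w\le0\}$. Any plan $\gamma'$ of mass $m$ has second marginal $g$, so
$$\int L\,d\gamma'\le\int w^+f+\int\bar v\,g=\int L\,d\gamma.$$
Thus $\gamma$ is optimal, and the case of equality shows that every optimal plan satisfies \eqref{sat}. By Lemma \ref{lip}, $\Gamma_m=\{w=0\}\cap\Omega$. By \eqref{trap}, $w(x_0)=0$, so $x_0\in\Gamma_m$. In particular $w$ takes negative values in $\Omega$, and $\|f\|_{L^1}>m$.

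In case (ii), both $\bar\xi$ and $\tilde\xi$ are maximizers at $x_0$. They are not parallel, so by Lemma \ref{lip} there is no tangent plane at $x_0$.

In case (i), translate so that $x_0=0$. Near the origin, $U_m=\{x_n>\Theta(x')\}$ with $\Theta$ Lipschitz and $\Theta(0)=0$. Using $\eta=(\pm s,0,\phi(\pm s,0))$ in the definition of $w$, together with \eqref{basic} and \eqref{trap}, we get
$$w(\pm r,0,-t)\ge rs-Cs^{1/\sigma}-Ct-Cr^2$$
for small $r,s,t>0$. Let $\alpha_1=\frac\sigma{1-\sigma}\le\frac1n$. Take $s=\delta r^{\alpha_1}$ and $t=\delta^2r^{1+\alpha_1}$ with $\delta$ small and fixed. The right side is then positive for all small $r$, and therefore
$$\Theta(re_1)+\Theta(-re_1)-2\Theta(0)\le-2\delta^2r^{1+\alpha_1}.$$
Since $\alpha_1<\alpha'$, the graph is not $C^{1,\alpha'}$ near the origin.
\end{proof}

\section{Extensions to costs without the Ma-Trudinger-Wang condition}

For $y\in\ol\Lambda$, let $H(q)=c(x,y)$ be the cost written in the coordinate $q=-c_y(x,y)$. Put
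$$b_0:=\max_{\ol\Omega\times\ol\Lambda}c,\qquad W:=\{x\in X:\ c(x,y)\le b_0\text{ for some }y\in\ol\Lambda\}.$$

\begin{dfn}\label{adm}
Let $c\in\mathcal C$. The triple $(c,\Omega,\Lambda)$ is \emph{admissible} if $W$ is compact and:
\begin{enumerate}
\item[1.] $\partial\Lambda\in C^2$, and $\Lambda$ is uniformly $c$-convex with respect to $W$;
\item[2.] for $y\in\ol\Lambda$ and $0<b\le b_0$, the set $\{q:H(q)\le b\}$ is convex and its boundary has positive principal curvatures.
\end{enumerate}
\end{dfn}

\begin{rem}
Compactness of $W$ and condition 2 always hold for the radial costs of Corollary \ref{cor}. They also hold for $c=d^2/2$ on a Cartan-Hadamard manifold, where $H$ is a positive definite quadratic form. Thus Corollary \ref{cor} applies on Cartan-Hadamard surfaces, although (A3w) fails wherever the curvature is negative \cite{Lo}. This may be compared with the semiconvexity obtained in \cite[\S4]{CI}.
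\end{rem}

From now on the triple is admissible. Let $y\in\partial\Lambda$, with inner unit normal $\nu$ and second fundamental form $\II$. For $0\ne\tau\perp\nu$, set
$$G(q):=-c_{yy}(x,y)(\tau,\tau)+\II(\tau,\tau)\,q\cdot\nu.$$
Let $N=\partial_\nu x$. If $y(s)$ is a curve through $y$ and $\xi(s)=-c_x(x,y(s))$, then $N\cdot\xi(s)=-\partial_\nu c(x,y(s))$. One derivative in $s$ gives $N\cdot\dot\xi=\nu\cdot\dot y$, so $N$ is an inner normal to $P_x$. For a curve in $\partial\Lambda$ with $\dot y=\tau$ we obtain
\begin{equation}\label{dict}
N\cdot\xi=-\partial_\nu H,\qquad N\cdot\ddot\xi=\partial_\nu G.
\end{equation}
In particular, $\partial_\nu G>0$ for $x\in W$. Suppose that
$$c(x,y)\le b_0,\qquad\partial_\nu H<0,\qquad e\ne0,\qquad e\cdot\tau=\partial_eH=0.$$
For such $(x,y,e,\tau)$ we define
\begin{equation}\label{tensor}
\Sg_\Lambda(e,\tau):=\Sg(e,\tau)+\beta\,\partial_e^2H,\qquad\beta:=\frac{\partial_\nu G}{|\partial_\nu H|}.
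\end{equation}
Since $\partial_e^2G=\Sg(e,\tau)$, this is the second derivative at $t=0$ of $G$ along the curve of the form $q+te+\chi(t)\nu$ which lies in the level set of $H$ through $q$.

Fix a base point $x_0$ with $\partial_\nu H(q_0)<0$, evaluate $\beta$ at $q_0$, and put
$$R(q):=G(q)-G(q_0)-\big(DG(q_0)+\beta DH(q_0)\big)\cdot(q-q_0).$$
Note that $\partial_\nu R=\partial_\nu G$. The function $R$ arises as follows. Let $\xi(s)\in\partial P$ be a $C^2$ curve with $N\cdot\xi>0$, and suppose that $\mu(s)\xi(s)$ is affine in $s$ for a positive $C^2$ function $\mu$. With $F(s)=L_{\xi(s)}(x)$ and $\tau=\dot y$, we claim that
\begin{equation}\label{ode}
F''+2\frac{\mu'}{\mu}F'=R(q),\qquad-\frac{\mu''}{\mu}=\beta.
\end{equation}
By \eqref{der}, the left side of the first identity equals $G(q)-G(q_0)+\zeta\cdot(q-q_0)$ for some $\zeta\perp\nu$. Its $x$-gradient at $x_0$ is $\ddot\xi+2\frac{\mu'}\mu\dot\xi=-\frac{\mu''}\mu\xi$. Hence $DG(q_0)+\zeta=\frac{\mu''}\mu DH(q_0)$. The $\nu$-component of this equation is the second identity, and the first follows.

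Let $K\subset\Omega\setminus\ol\Lambda$ be compact.

\begin{lem}\label{level}
There is $\kappa>0$ such that the following holds for $x_0\in K$, $x\in Z$, $y\in\ol\Lambda$ and $d=|q-q_0|$:
\begin{equation}\label{lev}
H(q)\le H(q_0)+\kappa d^2\quad\Longrightarrow\quad-DH(q_0)\cdot(q-q_0)\ge\kappa d^2.
\end{equation}
Consequently, if $\xi$ and $t\xi$ lie in $\ol P$ and $0<t\le1$, then
\begin{equation}\label{ray}
L_{t\xi}\le\max\{0,L_\xi\}-\kappa(1-t)|x-x_0|^2\qquad\text{on }Z.
\end{equation}
\end{lem}

\begin{proof}
Take a convergent sequence of counterexamples to \eqref{lev} with $\kappa\to0$. If $d\not\to0$, the limit contradicts the strict convexity of $\{H\le H(q_0)\}$. If $d\to0$, Taylor's formula shows that any limit $e$ of $(q-q_0)/d$ satisfies $\partial_eH=0$ and $\partial_e^2H\le0$. This contradicts condition 2.

Next let $F(s)=L_{s\xi}(x)$ for $t\le s\le1$. The functions $sF'=s\dot y\cdot(q-q_0)$ and $F=H(q_0)-H(q)$ have the same gradient at $x_0$, so $sF'=-DH(q_0)\cdot(q-q_0)$. By \eqref{lev}, $F'\ge\kappa|x-x_0|^2$ whenever $F\ge-\kappa|x-x_0|^2$. So either $F(t)<-\kappa|x-x_0|^2$, or $F$ increases at this rate on all of $[t,1]$. In both cases \eqref{ray} holds.
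\end{proof}

\begin{lem}\label{Rpos}
Assume $\Sg_\Lambda>0$. There is $\kappa>0$ with the following property. Let $x_0\in K$, $x\in Z$, $y\in\partial\Lambda$, $\partial_\nu H(q_0)<0$, $|\tau|=1$ and $d=|q-q_0|$. If
$$H(q)\le H(q_0)+\kappa d^2\qquad\text{and}\qquad|\tau\cdot(q-q_0)|\le\kappa d,$$
then $R(q)\ge\kappa d^2$.
\end{lem}

\begin{proof}
Take a convergent sequence of counterexamples with $\kappa\to0$. Put $I=-DH(q_0)\cdot(q-q_0)/d^2$, so that $R(q)/d^2=\beta I+O(1)$. By \eqref{dict} and \eqref{lev}, both $\beta$ and $I$ are bounded away from zero. Hence both are bounded above. In particular, $\partial_\nu H(q_0)<0$ persists in the limit.

Suppose that $d\to0$ and, along a subsequence, $(q-q_0)/d\to e$. Then $e\cdot\tau=\partial_eH=0$, and the assumption on $H(q)$ gives $\liminf I\ge\frac12\partial_e^2H$. Thus $\liminf R(q)/d^2\ge\frac12\Sg_\Lambda(e,\tau)>0$, a contradiction.

Otherwise we obtain in the limit a point $q\ne q_0$ of the convex body $\mathcal E=\{H\le H(q_0)\}$ with $\tau\cdot(q-q_0)=0$ and $R(q)\le0$. Recall that $\partial_\nu R>0$ on $\mathcal E$. If $q-q_0$ were parallel to $\nu$, it would be a positive multiple of $\nu$, and $R(q)$ would be positive. So it is not parallel to $\nu$. For $0\le t\le1$ let
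$$q(t)=q_0+t(q-q_0)-\chi(t)\nu,$$
where $\chi(t)\ge0$ is the largest number for which $q(t)\in\mathcal E$. The function $\chi$ is concave and continuous, and $\chi(0)=0$. By the strict convexity of $\mathcal E$ we have $\partial_\nu H(q(t))<0$ for $t<1$, so $\chi$ is $C^2$ on $[0,1)$. The vector $\dot q$ is non-zero and orthogonal to $\tau$ and $DH$. Since $R-G$ is affine and constant along $\nu$,
$$\frac{d^2}{dt^2}R(q(t))=\Sg_\Lambda(\dot q,\tau)>0.$$
The function $R(q(t))$ and its derivative vanish at $t=0$. Therefore $R(q)\ge R(q(1))>0$, again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{beyond}(i)]
It suffices to verify (S). Let $\theta>0$, and write $d=|x-x_0|$. Call $\xi\in\ol P$ \emph{visible} if $t\xi\notin\ol P$ for $0\le t<1$, and let $t_i\xi_i$ be the visible point on the ray through $\xi_i$. Fix a small $\delta>0$. If $1-t_i\ge\delta\theta^2$ for some $i$, then $\xi_*=(1-\delta\theta^2)\xi_i$ works by \eqref{ray}. Otherwise, replacing each $\xi_i$ by $t_i\xi_i$ moves it by at most $\theta/4$, and by \eqref{ray} does not increase $\Phi$. So we may assume that $\xi_0$ and $\xi_1$ are visible.

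Let $\mu(s)$ be the largest number such that $\xi(s):=\xi_s/\mu(s)\in\ol P$. The function $\mu$ is concave and continuous, with $\mu(0)=\mu(1)=1$ and $\mu\le C$. For $0<s<1$ we have $\xi_s\in P$, so its ray crosses $\partial P$ transversally at $\xi(s)$. Thus $N\cdot\xi(s)>0$ and $\mu\in C^2(0,1)$.

\emph{Case 1: $\mu(\frac12)\ge1+M\theta^2$.} Take $\xi_*=\xi_{1/2}/(1+M\theta^2)$. By \eqref{basic}, $L_{\xi_{1/2}}\le\Phi+C\theta^2d^2$. By \eqref{ray},
$$L_{\xi_*}\le\Phi+(C-\kappa M)\theta^2d^2,$$
with constants independent of $M$. We fix $M$ so large that this gives \eqref{S}.

\emph{Case 2: $\mu(\frac12)<1+M\theta^2$.} By concavity, $\mu\le1+2M\theta^2$ on $[0,1]$. We show that $\xi_*=\xi(\frac12)$ works. Clearly $|\xi_*-\xi_0|\le C\theta$.

We first bound the speed of the curve from below. Let $\Delta$ be the triangle with vertices $0,\xi_0,\xi_1$, and let $\omega=|\xi_0\wedge\xi_1|$. The sides $[0,\xi_i]$ miss $P$, so $\Delta\cap P$ contains a half-disc of radius $\kappa\theta^2$ centered at $\xi_{1/2}$. On the other hand, $\Delta\cap P$ lies within distance $2M\theta^2\cdot\omega/\theta$ of the line through $\xi_0$ and $\xi_1$. Hence $\omega\ge\kappa\theta$. Since $|\xi\wedge\dot\xi|=\omega/\mu^2$, it follows that $|\dot y|\ge\kappa\theta$ on $(0,1)$.

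Fix $x\in Z\setminus\{x_0\}$ and let $F(s)=L_{\xi(s)}(x)=H(q_0)-H(q)$. At a positive interior maximum of $F$, the identity \eqref{ode} would give $R(q)\le0$, contrary to Lemma \ref{Rpos}. So $F\le\Phi(x)$ on $[0,1]$. Suppose that $F(\frac12)>\Phi(x)-\frac1{16}\eps\theta^2d^2$. Then $F(s)-\eps\theta^2d^2(s-\frac12)^2$ attains its maximum over $[\frac14,\frac34]$ at an interior point. At that point
$$F\ge-\eps\theta^2d^2,\qquad|F'|\le\eps\theta^2d^2,\qquad F''\le2\eps\theta^2d^2.$$
For small $\eps$, Lemma \ref{Rpos} applies with the unit vector $\dot y/|\dot y|$. Since $R$ is quadratic in $\tau$, it shows that the right side of the first identity in \eqref{ode} is at least $\kappa\theta^2d^2$. But $|\mu'|\le C$ on $[\frac14,\frac34]$ by concavity, so the left side is at most $C\eps\theta^2d^2$. This is a contradiction for a small fixed $\eps$, and \eqref{S} follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
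If $n=2$, a non-zero vector $e\perp\tau$ is parallel to $\nu$. The conditions $\partial_eH=0$ and $\partial_\nu H<0$ are then incompatible, so the hypothesis of Theorem \ref{beyond}(i) is void.

For a radial cost, the level sets of $H$ are spheres centered at the origin. The function $c_{yy}(\tau,\tau)$ is even in $q$ and depends only on $|q|$ and $q\cdot\tau$. It is therefore constant along the curve described after \eqref{tensor}, and
$$\Sg_\Lambda(e,\tau)=\II(\tau,\tau)\,\partial_e^2H/|\partial_\nu H|.$$
By evenness $\II(\tau,\tau)=\partial_\nu G(0)$, which is positive because $y\in W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{beyond}(ii)]
We adapt Loeper's construction \cite{Lo}, in which the target density concentrates at two points. Suppose that $\Sg_\Lambda(e,\tau)<0$ at $(x_0,y_0)$. Put $\bar\xi=-c_x(x_0,y_0)$ and $\eta=-c_{xy}(x_0,y_0)\tau$. By \eqref{dict}, $N\cdot\bar\xi>0$. Hence $0\notin\ol P$, so that $x_0\notin\ol\Lambda$, and $\bar\xi$ is visible.

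For small $s$ define $\xi(s)=(\bar\xi+s\eta)/\mu(s)\in\partial P$, where $\mu\in C^2$, $\mu(0)=1$ and $\mu'(0)=0$. By \eqref{ode}, the second derivative of $\mu(s)L_{\xi(s)}$ at $s=0$ is $R+\beta(H-H(q_0))$. Write $L_\pm=L_{\xi(\pm s)}$. The function
$$\Psi:=\mu(s)L_++\mu(-s)L_--2L_{\bar\xi}$$
vanishes at $x_0$ together with its gradient, and $\partial_e^2\Psi(q_0)=s^2\Sg_\Lambda(e,\tau)+o(s^2)$. Fix a small $s>0$ for which this is negative. The direction $e$ is tangent at $x_0$ to the codimension two manifold $\{L_+=L_-=0\}$. This manifold therefore contains a point of $\Omega$ at which $\Psi<0$, that is, $L_{\bar\xi}>0$. Put $\Phi=\max\{0,L_+,L_-\}$. By \eqref{ray},
\begin{equation}\label{none}
\text{no }\xi\in\ol P\text{ on the ray through }\bar\xi\text{ satisfies }L_\xi\le\Phi\text{ on }\Omega.
\end{equation}

Let $y_\pm=Y(\xi(\pm s))$, let $m_\pm=|\{x\in\Omega:L_\pm>\max\{0,L_\mp\}\}|$, and let $m=m_++m_-<|\Omega|$. Take $f=\chi_\Omega$, and positive $g_k\in C^\infty(\ol\Lambda)$ of mass $m$ converging weakly to $m_+\delta_{y_+}+m_-\delta_{y_-}$. The potentials $w_k$ are uniformly Lipschitz on $\ol\Omega$, and $\min w_k\le0\le\max w_k$ there. Along a subsequence, $w_k\to w$ uniformly and the optimal plans converge weakly to a measure $\gamma$.

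The first marginal of $\gamma$ is at most $\chi_\Omega$, with equality on $\{w>0\}$. If $(x,y)\in\spt\gamma$, then $w(x)\ge0$ and $x$ minimizes $w+c(\cdot,y)$ on $\ol\Omega$. With $t_\pm=\min_{\ol\Omega}(w-L_\pm)$, it follows that
$$w^+=\max\{0,L_++t_+,L_-+t_-\}\quad\text{on }\Omega.$$
The level sets of $L_\pm$ and of $L_+-L_-$ are null by (A1). So the cell in which $L_\pm+t_\pm$ is the strictly largest of the three functions has measure $m_\pm$. If $\max t_\pm>0$, the corresponding cell would contain the original cell together with an additional open set near $x_0$. If $\min t_\pm<0$, the corresponding cell would similarly be too small. Therefore $t_\pm=0$ and $w^+=\Phi$.

The vector $\bar\xi$ is a positive combination of $\xi(s)$ and $\xi(-s)$. By \eqref{basic}, for large $M$ the function
$$J(x)=\bar\xi\cdot(x-x_0)-M|x-x_0|^2$$
satisfies $J\le-|x-x_0|^2$ on $\{\Phi=0\}\cap\ol\Omega$. Let $x_k$ maximize $J$ on $\{w_k\le0\}\cap\ol\Omega$. By the uniform monotonicity in the proof of Lemma \ref{lip}, these sets contain points converging to $x_0$. Hence $x_k\to x_0$. Since $DJ(x_0)\ne0$, the point $x_k$ lies on the $k$-th free boundary for large $k$.

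Suppose that this free boundary has a tangent plane at $x_k$ for infinitely many $k$. Its normal has the direction of $DJ(x_k)$, and also that of $-c_x(x_k,y_k)$, where $y_k$ is a maximizer for $w_k(x_k)$. Passing to the limit in $w_k\ge c(x_k,y_k)-c(\cdot,y_k)$, we obtain $\xi\in\ol P$ on the ray through $\bar\xi$ with $L_\xi\le w\le\Phi$. This contradicts \eqref{none}.
\end{proof}

Our last example shows that for $n\ge3$ the hypothesis on $\Sg_\Lambda$ cannot be omitted.

\begin{exmp}\label{ex}
Let $n\ge3$, $X=\R^n$, $\Lambda=B_1(e_n)$, $x_0=-e_n$ and $\Omega=B_{1/2}(x_0)$. Choose $k\in C_c^\infty(\R^n\times\R^n)$ equal to $x_2^2y_1^2$ near the origin, and set
$$c(x,y)=\tfrac12|x-y|^2+\delta^4k\Big(\frac{x-x_0}\delta,\frac y\delta\Big).$$
The perturbation has $C^3$ norm $O(\delta)$, and for small $\delta$ it is supported away from the diagonal. So for small $\delta$ we have $c\in\mathcal C$, and the triple is admissible. Take $y=0$, $\nu=e_n$, $\tau=e_1$ and $e=e_2$. For $x$ near $x_0$ we have $q=x$, $H=\frac12|q|^2$ and $G=-1-2q_2^2+q_n$. Hence $\Sg_\Lambda(e,\tau)=-4+1<0$ at $x_0$. By Theorem \ref{beyond}(ii), there are smooth positive densities on these two disjoint balls whose free boundary is not $C^1$.
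\end{exmp}

\end{document}
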